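\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bd}{{\bf d}}
\newcommand{\F}{{\mathtt F}}
\newcommand{\G}{{\mathtt G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Liquid Crystal Flow without Maximal Regularity]
{Strong Solutions of the Incompressible Liquid Crystal Flow
without Maximal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Liquid crystal, strong solution, analytic semigroup, complex time,
weak-strong uniqueness}
\subjclass[2020]{35Q35, 76A15, 76D03, 47D06}

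\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu and Wang on local and small-data
global strong solutions of a liquid crystal system in a bounded
three-dimensional domain. The proof does not use maximal regularity. One
contraction, carried out in complex time, gives both the local and the global
solution, and Cauchy's inequality gives their $L^p$--$L^q$ regularity.
Smallness is needed only in $L^q$. Weak-strong uniqueness is proved as well.
\end{abstract}
\maketitle

\section{Introduction}

A nematic liquid crystal is a fluid whose elongated molecules tend to point in
a common direction \cite{GP}. Its motion is described by a velocity $\bu$, a
pressure $P$, and a director field $\bd$ that records this direction. In the
simplified Ericksen--Leslie model of Lin--Liu \cite{LL}, with no penalty term
and with unit physical constants, these unknowns satisfy $\Dv\bu=0$ and
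\[
\partial_t\bu+\bu\cdot\nabla\bu-\Delta\bu+\nabla P
=-\Dv\big((\nabla\bd)^\top\nabla\bd\big),\qquad
\partial_t\bd+\bu\cdot\nabla\bd=\Delta\bd .
\]
Differentiating the last equation and writing $\F$ for $\nabla\bd$ leads to
\begin{subequations}\label{sys}
\begin{align}
&\partial_t\bu-\Delta\bu+\nabla P=-\bu\cdot\nabla\bu-\Dv(\F^\top\F),\\
&\partial_t\F-\Delta\F=-\bu\cdot\nabla\F-\F\nabla\bu,\\
&\Dv\bu=0,
\end{align}
\end{subequations}
where $(\nabla\bu)_{jk}=\partial_k\bu_j$. Following Hu--Wang \cite{HW}, we take
the $3\times3$ matrix field $\F$ as an unknown in its own right, and study
\eqref{sys} in a bounded domain $\Omega\subset\R^3$ of class $C^3$, with
\begin{equation}\label{ibc}
(\bu,\F)|_{t=0}=(\bu_0,\F_0),\qquad (\bu,\F)|_{\partial\Omega}=0 .
\end{equation}

Hu and Wang proved that this problem has a unique local solution with one time
derivative and two space derivatives in $L^p(0,T;L^q)$, $q>3$, that the
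solution is global for small data, and that weak solutions coincide with it.
Their proof, modeled on Danchin \cite{D}, combines maximal regularity for the
Stokes and heat equations with Besov space estimates, an iteration and a
continuation argument. A related model was treated by
Hieber--Nesensohn--Pr\"uss--Schade \cite{HNPS} through quasilinear maximal
regularity theory. For that model, Choudhury--Hussein--Tolksdorf \cite{CHT}
construct mild solutions by semigroup estimates and then invoke maximal
regularity to differentiate them. The shortest route to the Hu--Wang theorem
that we know of is the contraction argument for bilinear equations in
Pr\"uss--Simonett--Wilke \cite[Section 2]{PSW}. It too rests on maximal
regularity, and it also uses bounded imaginary powers and the mixed derivative
theorem.

Our purpose is to remove this machinery, which is the deepest part of all these
proofs. About the linear evolution we use only that it is an exponentially
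decaying analytic semigroup. As a property of operators on $L^q$, $q\ne2$, this
is strictly weaker than maximal regularity \cite{Do,KL}. No fractional powers
or Besov embeddings enter the proof, and there is no continuation step. The
idea is to solve the integral equation for $t$ in a complex sector. The
nonlinear part of the solution is then holomorphic and of size
$|t|^{1-\gamma}$, with $\gamma<1/p$. By Cauchy's inequality its time derivative
is $O(t^{-\gamma})$, and hence lies in $L^p$. The equation then gives the same
bound for the second space derivatives.

The tools are classical. Contraction in time-weighted norms is the method of
Fujita--Kato \cite{FK}, Weissler \cite{W} and Kato \cite{K}, and it is used
with exponential weights in \cite{CHT}. Complex time, and Cauchy's formula as a
bound for time derivatives, come from the study of analyticity for the
Navier--Stokes equations; see Masuda \cite{M}, Foias--Temam \cite{FT} and Giga
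\cite{G2}. Uniqueness is proved by the energy method of Serrin \cite{S}, which
\cite{HW} uses for weak solutions. Our contribution is the observation that,
with the weight \eqref{weight} below, these tools already give the whole
theorem.

Section 2 contains the statements, and Section 3 the linear facts. Local
existence and uniqueness are proved in Section 4, and global existence is read
off in Section 5. Section 6 deals with weak solutions.

\section{Main Results}

Fix $1\le p<\infty$ and $3<q<\infty$. Let $L^q_\sigma$ be the closure in
$L^q(\Omega)^3$ of the smooth, compactly supported, divergence-free fields. The
Helmholtz projection $\PP$ is the bounded projection of $L^q(\Omega)^3$ onto
$L^q_\sigma$ with kernel $\nabla W^{1,q}(\Omega)$; see \cite{SS}. On pairs
$z=(\bu,\F)$ we put $\PP z=(\PP\bu,\F)$. Set
\[
X=L^q_\sigma\times L^q(\Omega)^{3\times3},\qquad
D=X\cap W^{2,q}\cap W^{1,q}_0,\qquad A=-\PP\Delta:D\to X .
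\]
A norm without subscript is the $L^q(\Omega)$ norm. Let $S(t)=e^{-tA}$ be the
Stokes--heat semigroup (see Theorem \ref{Tlin}). The space of initial data is
\[
X_p=\big\{g\in X:\ \|g\|_{X_p}:=\|g\|+\|AS(\cdot)g\|_{L^p(0,\infty;X)}
<\infty\big\}.
\]

\begin{Definition}
Let $0<T<\infty$. A \emph{strong solution} on $[0,T]$ is a triplet
$(\bu,\F,P)$ that satisfies \eqref{sys} almost everywhere, satisfies
\eqref{ibc}, and has
\[
z=(\bu,\F)\in W^{1,p}(0,T;X)\cap L^p(0,T;D),\qquad
P\in L^p(0,T;W^{1,q}),\quad \int_\Omega P\,dx=0 .
\]
\end{Definition}

\begin{Theorem}\label{T1}
Let $\Omega\subset\R^3$ be a bounded $C^3$ domain, $1\le p<\infty$ and
$3<q<\infty$. There is $\delta_0=\delta_0(\Omega,q)>0$ such that the following
holds for every $z_0=(\bu_0,\F_0)\in X_p$.
\begin{enumerate}
\item For some $T>0$, depending only on $\Omega$, $q$ and $\|z_0\|$, problem
\eqref{sys}--\eqref{ibc} has exactly one strong solution on $[0,T]$.
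\item If $\|z_0\|\le\delta_0$, the same is true for every $T>0$.
\end{enumerate}
In both cases $(\bu,\F)\in C([0,T];X_p)$.
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem 2.1]{HW}. The solution class $M^{p,q}_T$ of that
paper is defined for $1<p,q<\infty$, and its hypothesis
$0<\frac2p(1-\frac3q)<1$ forces $q>3$. The spaces correspond as follows; these
identifications are not used in our proof.

For $p>1$, $X_p$ is the real interpolation space $(X,D)_{1-1/p,p}$, which is
also the set of initial values of functions in
$W^{1,p}(0,T;X)\cap L^p(0,T;D)$ \cite[Sections 1.2 and 2.2]{Lu}. Its first
factor is the space $D_{A_q}^{1-1/p,p}$ of \cite{D,HW}. Its second factor
embeds in $B^s_{q,p}$, $s=2-2/p$, so our solution belongs to $M^{p,q}_T$. That
factor is all of $B^s_{q,p}$ if $s<1/q$, and the subspace with zero trace if
$s>1/q$; see \cite{Gu} and \cite[Section 3]{PSW}. Thus $z_0\in X_p$ is the
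hypothesis of \cite{HW}, including the standing assumption there that $\F_0$
vanishes on $\partial\Omega$. For every $s$, including $s=1/q$, it is the exact
form of this compatibility condition, since no strong solution exists without
it. Finally, smallness in the norms of \cite{HW} implies smallness in $L^q$.
\end{Remark}

For $z=(\bu,\F)$ and $w=(\bv,\G)$ define the bilinear expression
\[
N(z,w)=\big(\bu\cdot\nabla\bv+b(\F,\G),\ \bu\cdot\nabla\G+\F\nabla\bv\big),
\]
where $b(\F,\G)_j=\sum_{i,k}(\F_{ik}\partial_k\G_{ij}+\F_{ij}\partial_k\G_{ik})$,
and write $N(z)=N(z,z)$. Since $b(\F,\F)=\Dv(\F^\top\F)$, the right-hand sides
of the two evolution equations in \eqref{sys} form the pair $-N(z)$. Clearly
\begin{equation}\label{point}
|N(z,w)|\le C|z|\,|\nabla w| .
\end{equation}

Let $H=L^2_\sigma\times L^2(\Omega)^{3\times3}$ and $V=H\cap H^1_0$, and let
$\ip{\cdot}{\cdot}$ denote the $L^2$ pairing. A \emph{weak solution} is a
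function $y\in L^\infty(0,T;H)\cap L^2(0,T;V)$ that solves \eqref{sys} in
distributions (with divergence-free test fields for the velocity), has initial
value $z_0$, and satisfies the energy inequality used in \cite[Section 6]{HW}:
\begin{equation}\label{energy}
\frac12\|y(t)\|_{L^2}^2+\int_0^t\|\nabla y\|_{L^2}^2\,ds
\le\frac12\|z_0\|_{L^2}^2\qquad\text{for a.e. }t .
\end{equation}
By \eqref{point} and $V\hookrightarrow L^6$ we have
$N(y)\in L^1(0,T;L^{3/2})$. The equation and the initial condition therefore
mean that $y\in W^{1,1}(0,T;V')$, $y(0)=z_0$, and, for a.e.\ $t$,
\begin{equation}\label{weak}
\ip{y'}{\psi}+\ip{\nabla y}{\nabla\psi}+\ip{N(y)}{\psi}=0
\qquad\text{for all }\psi\in V .
\end{equation}
We also recover \cite[Theorem 2.2]{HW}.

\begin{Theorem}\label{T2}
If $(\bu,\F,P)$ is a strong solution on $[0,T]$, then every weak solution with
the same initial value equals $(\bu,\F)$ almost everywhere in
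$\Omega\times(0,T)$.
\end{Theorem}

\section{The Analytic Semigroup}

Constants denoted by $C,C_1,C_2$ depend only on $\Omega$ and $q$. When time is
complex, the spaces are complexified and $N$ is extended bilinearly. The one
result we quote about the linear evolution is the semigroup form of the
classical resolvent estimates. See \cite{G1,FS} for the Stokes operator and
\cite[Chapters 2 and 3]{Lu} for the Dirichlet Laplacian.

\begin{Theorem}\label{Tlin}
The operator $-A$, with domain $D$, generates a strongly continuous semigroup
$S$ on $X$, and $\|g\|_{W^{2,q}}\le C\|Ag\|$ for $g\in D$. There are
$\phi\in(0,\pi/4)$ and $\omega>0$ such that $S$ extends to a semigroup on the
sector $|\arg t|<2\phi$, holomorphic with values in $\mathcal L(X,D)$, with
\begin{equation}\label{sg}
\|S(t)g\|+|t|\,\|AS(t)g\|\le Ce^{-2\omega|t|}\|g\| .
\end{equation}
\end{Theorem}

Let $Y=X\cap W^{1,\infty}$, with the $W^{1,\infty}$ norm, and put
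\[
\theta=\frac12+\frac3{2q}<1 .
\]
The Gagliardo--Nirenberg inequalities \cite{N} give, for $g\in D$,
\begin{equation}\label{GN}
\|g\|_Y\le C\|g\|^{1-\theta}\|Ag\|^\theta,\qquad
\|g\|_{W^{1,q}}^2\le C\|g\|\,\|Ag\| .
\end{equation}

\begin{Lemma}
If $|\arg t|<\phi$ and $r=|t|$, then
\begin{align}
\|S(t)g\|+r^\theta\|S(t)g\|_Y&\le Ce^{-2\omega r}\|g\|,\label{smooth}\\
r^{1/p}\|AS(t)g\|&\le Ce^{-\omega r}\|g\|_{X_p}.\label{data}
\end{align}
\end{Lemma}

\begin{proof}
The first bound follows from \eqref{sg} and \eqref{GN}. For the second, let
$0<s<r/2$, so that $|t-s|>r/2>s$. In the triangle with vertices $0,s,t$, the
angle at $t$ is then at most the angle at $0$. Hence $|\arg(t-s)|<2\phi$, and
\[
\|AS(t)g\|=\|S(t-s)AS(s)g\|\le Ce^{-\omega r}\|AS(s)g\| .
\]
Take the $L^p$ norm over $s\in(0,r/2)$.
\end{proof}

\section{Local Existence}

We shall find $\delta_0=\delta_0(\Omega,q)$ such that a unique strong solution
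exists on $[0,T]$ whenever
\begin{equation}\label{small}
\min(1,T)^{1-\theta}\,\|z_0\|\le\delta_0 .
\end{equation}
Since this holds for small $T$, part (1) of Theorem \ref{T1} will follow.
Put $B=-\PP N$. The projected system is
\begin{equation}\label{abs}
z'+Az=B(z,z),\qquad z(0)=z_0,
\end{equation}
and \eqref{point} gives $\|B(z,w)\|\le C\|z\|\,\|w\|_Y$.

\subsection{Construction in complex time}
Choose $\varepsilon>0$ with $\varepsilon\|z_0\|_{X_p}\le\|z_0\|$, and set
\begin{equation}\label{weight}
m(r)=(r+\varepsilon r^{1/p})^\theta .
\end{equation}
Then $m(r)\ge r^\theta$, and $m(\tau r)\ge\tau^\theta m(r)$ for $0<\tau\le1$.
Let
\[
\Sigma=\{t\in\mathbb C:\ 0<|t|<2T,\ |\arg t|<\phi\}.
\]
Let $Z$ consist of the holomorphic maps $z:\Sigma\to Y$ that are real-valued
for real $t$ and have
\[
\|z\|_Z:=\sup_{t\in\Sigma}e^{\omega|t|}
\big(\|z(t)\|+m(|t|)\,\|z(t)\|_Y\big)<\infty .
\]
Convergence in this norm is locally uniform, so $Z$ is a real Banach space.
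Define
\[
a(t)=S(t)z_0,\qquad
Q(z,w)(t)=t\int_0^1S\big((1-\tau)t\big)B\big(z(\tau t),w(\tau t)\big)\,d\tau .
\]
Thus $Q$ is the Duhamel integral along the segment from $0$ to $t$.

\begin{Lemma}\label{Lmain}
We have $a\in Z$ and $Q:Z\times Z\to Z$, with
\[
\|a\|_Z\le C_1\|z_0\|,\qquad
\|Q(z,w)\|_Z\le C_2\min(1,T)^{1-\theta}\|z\|_Z\|w\|_Z .
\]
\end{Lemma}

\begin{proof}
Let $t\in\Sigma$ and $r=|t|$. By \eqref{sg}, \eqref{data} and the choice of
$\varepsilon$,
\[
\|a(t)\|+(r+\varepsilon r^{1/p})\|Aa(t)\|\le Ce^{-\omega r}\|z_0\|,
\]
and \eqref{GN} gives the bound for $a$.

Now let $\|z\|_Z=\|w\|_Z=1$ and $g=B(z(\tau t),w(\tau t))$. The two properties
of $m$ and \eqref{smooth} give
\begin{gather*}
\|g\|\le\frac{Ce^{-2\omega\tau r}}{\tau^\theta m(r)},\\
\|S((1-\tau)t)g\|+m(r)\|S((1-\tau)t)g\|_Y
\le\frac{Cm(r)e^{-2\omega(1-\tau)r}}{(1-\tau)^\theta r^\theta}\,\|g\| .
\end{gather*}
Since $\int_0^1\tau^{-\theta}(1-\tau)^{-\theta}d\tau<\infty$, it follows that
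\[
e^{\omega r}\big(\|Q(z,w)(t)\|+m(r)\|Q(z,w)(t)\|_Y\big)
\le Cr^{1-\theta}e^{-\omega r}\le C_2\min(1,T)^{1-\theta}.
\]
The integrand defining $Q$ is holomorphic in $t$, and the same bounds dominate
it in $Y$ locally uniformly in $t$. So $Q(z,w)$ is holomorphic. Both $a(t)$ and
$Q(z,w)(t)$ are real for real $t$.
\end{proof}

Take $\delta_0=1/(8C_1C_2)$ and assume \eqref{small}. With $R=2C_1\|z_0\|$ and
$K=C_2\min(1,T)^{1-\theta}$ we have $KR\le\frac14$. On the closed ball of
radius $R$ in $Z$, the map $z\mapsto a+Q(z,z)$ is bounded by $R/2+KR^2\le R$
and has Lipschitz constant at most $2KR\le\frac12$. It therefore has a fixed
point $z$ in that ball.

\subsection{The fixed point is a strong solution}
Write $z=a+\xi$ with $\xi=Q(z,z)$, and put $f=B(z,z)$ and
$\gamma=\theta/p<1/p$. In this subsection $M$ denotes constants that may depend
on $p$ and $z_0$, but not on time. Since $m(r)\ge\varepsilon^\theta r^\gamma$
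and $S$ is bounded,
\[
\|f(t)\|\le M|t|^{-\gamma},\qquad \|\xi(t)\|\le M|t|^{1-\gamma}
\qquad(t\in\Sigma).
\]
For real $t\in(0,T]$, the closed disc with center $t$ and radius
$\frac12t\sin\phi$ lies in $\Sigma$. Cauchy's inequality on this disc yields
\[
\|\xi'(t)\|\le Mt^{-\gamma}.
\]

To pass from $\xi'$ to $A\xi$ we use the standard difference quotient argument
(cf.\ \cite[Section 4.2]{P}). For real $t$ we have
$\xi(t)=\int_0^tS(t-s)f(s)\,ds$. Hence, as $h\downarrow0$,
\[
\frac{\xi(t)-S(h)\xi(t)}h
=\frac1h\int_t^{t+h}S(t+h-s)f(s)\,ds-\frac{\xi(t+h)-\xi(t)}h
\longrightarrow f(t)-\xi'(t).
\]
By the definition of the generator, $\xi(t)\in D$ and $A\xi=f-\xi'$. In
particular $A\xi$ is continuous on $(0,T]$, and
\begin{equation}\label{key}
t^{-1}\|\xi(t)\|+\|\xi'(t)\|+\|A\xi(t)\|\le Mt^{-\gamma}\qquad(0<t\le T).
\end{equation}
The right side lies in $L^p(0,T)$. Also $a'=-Aa\in L^p(0,T;X)$, by the
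definition of $X_p$. Thus $z\in W^{1,p}(0,T;X)\cap L^p(0,T;D)$, and $z$ solves
\eqref{abs}.

Write $z=(\bu,\F)$. By \eqref{abs}, the field
\[
\Delta\bu-\partial_t\bu-\bu\cdot\nabla\bu-\Dv(\F^\top\F)\in L^p(0,T;L^q)
\]
takes values in the kernel of $\PP$. It is therefore $\nabla P$ for a unique
$P$ of mean zero, and $P\in L^p(0,T;W^{1,q})$ by Poincar\'e's inequality. So
$(\bu,\F,P)$ is a strong solution.

It remains to check that $z\in C([0,T];X_p)$. On $(0,T]$, $z$ is continuous
with values in $D\hookrightarrow X_p$. As $t\downarrow0$, we have $a(t)\to z_0$
in $X_p$, because translation is continuous in $L^p(0,\infty;X)$. Finally,
\eqref{sg} and \eqref{key} give
\[
\|AS(s)\xi(t)\|\le Me^{-2\omega s}\min\big(t^{-\gamma},\,t^{1-\gamma}/s\big)
\le Me^{-2\omega s}s^{-\gamma}\qquad(s>0),
\]
so $\xi(t)\to0$ in $X_p$ by dominated convergence.

\subsection{Uniqueness}
From now on all functions are real. For $w=(\bv,\G)\in V$,
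\begin{equation}\label{cancel}
\ip{N(w)}{w}=0 .
\end{equation}
Indeed, the two transport terms vanish because $\Dv\bv=0$, and
\[
\int_\Omega\Dv(\G^\top\G)\cdot\bv\,dx
=-\sum_{i,j,k}\int_\Omega\G_{ij}\G_{ik}\,\partial_k\bv_j\,dx
=-\int_\Omega(\G\nabla\bv):\G\,dx .
\]
By \eqref{GN}, every strong solution satisfies
\begin{equation}\label{reg}
z\in C([0,T];L^q)\cap L^2(0,T;W^{1,q})\cap L^1(0,T;W^{1,\infty}).
\end{equation}

\begin{Lemma}\label{Luniq}
Let $z$ be a strong solution, $y\in L^\infty(0,T;H)\cap L^2(0,T;V)$, and
$w=y-z$. Suppose that, for a.e.\ $t$,
\begin{equation}\label{rel}
\frac12\|w(t)\|_{L^2}^2+\int_0^t\|\nabla w\|_{L^2}^2\,ds
\le-\int_0^t\ip{N(y)-N(z)}{w}\,ds .
\end{equation}
Then $y=z$.
\end{Lemma}

\begin{proof}
We have $N(y)-N(z)=N(w,z)+N(z,w)+N(w)$. By \eqref{cancel}, \eqref{point} and
Young's inequality,
\[
|\ip{N(y)-N(z)}{w}|\le\|\nabla w\|_{L^2}^2
+C\big(\|\nabla z\|_{L^\infty}+\|z\|_{L^\infty}^2\big)\|w\|_{L^2}^2 .
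\]
The factor in parentheses is integrable in time, by \eqref{reg} and
$W^{1,q}\hookrightarrow L^\infty$. Gr\"onwall's inequality gives $w=0$.
\end{proof}

If $y$ and $z$ are strong solutions with the same initial value, then
$w=y-z\in W^{1,1}(0,T;H)$. Testing the difference of their equations with $w$
gives \eqref{rel}, with equality. Hence $y=z$, and the pressures agree by
\eqref{sys} and their normalization. This proves part (1) of Theorem \ref{T1}.

\section{Global Existence}

If $\|z_0\|\le\delta_0$, then \eqref{small} holds for every $T>0$. Section 4
thus provides a unique strong solution on each interval $[0,T]$, continuous
with values in $X_p$. By uniqueness these solutions extend one another, which
proves part (2) of Theorem \ref{T1}. The bound $\|z\|_Z\le R$ also shows that
$\|z(t)\|\le2C_1e^{-\omega t}\|z_0\|$ for all $t\ge0$. \qed

\section{Weak-Strong Uniqueness}

Let $z$ be a strong solution and $y$ a weak solution, both with initial value
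$z_0$. By Lemma \ref{Luniq}, it suffices to verify \eqref{rel}.

Extend $z$ by even reflection across $0$ and $T$, and mollify in time. By
\eqref{reg}, this gives $z_n\in C^1([0,T];V)$ with
\[
z_n\to z\quad\text{in }W^{1,1}(0,T;H)\cap L^2(0,T;V)\cap C([0,T];L^3).
\]
The product rule and \eqref{weak} give
\[
\ip{y(t)}{z_n(t)}-\ip{z_0}{z_n(0)}
=\int_0^t\big(\ip{y}{z_n'}-\ip{\nabla y}{\nabla z_n}-\ip{N(y)}{z_n}\big)\,ds .
\]
Since $y\in L^\infty(0,T;H)\cap L^2(0,T;V)$ and $N(y)\in L^1(0,T;L^{3/2})$, we
may let $n\to\infty$ in each term, for a.e.\ $t$. The equation for $z$ gives
$\ip{y}{z'}=-\ip{\nabla y}{\nabla z}-\ip{N(z)}{y}$, and \eqref{cancel} gives
\[
-\ip{N(y)}{z}-\ip{N(z)}{y}=\ip{N(y)-N(z)}{y-z}.
\]
Therefore
\begin{equation}\label{cross}
\ip{y(t)}{z(t)}+2\int_0^t\ip{\nabla y}{\nabla z}\,ds
=\|z_0\|_{L^2}^2+\int_0^t\ip{N(y)-N(z)}{y-z}\,ds .
\end{equation}
Testing the equation for $z$ with $z$ and using \eqref{cancel} shows that $z$
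satisfies \eqref{energy} with equality. Add \eqref{energy} for $y$ and for $z$,
and subtract \eqref{cross}. The result is \eqref{rel}, and Theorem \ref{T2}
follows. \qed

\begin{thebibliography}{99}

\bibitem{CHT} A. P. Choudhury, A. Hussein, P. Tolksdorf,
\emph{Nematic liquid crystals in Lipschitz domains},
SIAM J. Math. Anal. 50 (2018), 4282--4310; arXiv:1709.06384.

\bibitem{D} R. Danchin,
\emph{Density-dependent incompressible fluids in bounded domains},
J. Math. Fluid Mech. 8 (2006), 333--381.

\bibitem{Do} G. Dore,
\emph{$L^p$ regularity for abstract differential equations},
Lecture Notes in Math. 1540, Springer, 1993, 25--38.

\bibitem{FS} R. Farwig, H. Sohr,
\emph{Generalized resolvent estimates for the Stokes system in bounded and
unbounded domains}, J. Math. Soc. Japan 46 (1994), 607--643.

\bibitem{FT} C. Foias, R. Temam,
\emph{Some analytic and geometric properties of the solutions of the evolution
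Navier--Stokes equations}, J. Math. Pures Appl. 58 (1979), 339--368.

\bibitem{FK} H. Fujita, T. Kato,
\emph{On the Navier--Stokes initial value problem. I},
Arch. Rational Mech. Anal. 16 (1964), 269--315.

\bibitem{GP} P.-G. de Gennes, J. Prost,
\emph{The Physics of Liquid Crystals}, 2nd ed., Oxford University Press, 1993.

\bibitem{G1} Y. Giga,
\emph{Analyticity of the semigroup generated by the Stokes operator in $L_r$
spaces}, Math. Z. 178 (1981), 297--329.

\bibitem{G2} Y. Giga,
\emph{Time and spatial analyticity of solutions of the Navier--Stokes
equations}, Comm. Partial Differential Equations 8 (1983), 929--948.

\bibitem{Gu} D. Guidetti,
\emph{On interpolation with boundary conditions},
Math. Z. 207 (1991), 439--460.

\bibitem{HNPS} M. Hieber, M. Nesensohn, J. Pr\"uss, K. Schade,
\emph{Dynamics of nematic liquid crystal flows: the quasilinear approach},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 397--408;
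arXiv:1302.4596.

\bibitem{HW} X. Hu, D. Wang,
\emph{Global solution to the three-dimensional incompressible flow of liquid
crystals}, Comm. Math. Phys. 296 (2010), 861--880; arXiv:0906.4802.

\bibitem{KL} N. J. Kalton, G. Lancien,
\emph{A solution to the problem of $L^p$-maximal regularity},
Math. Z. 235 (2000), 559--568.

\bibitem{K} T. Kato,
\emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with
applications to weak solutions}, Math. Z. 187 (1984), 471--480.

\bibitem{LL} F.-H. Lin, C. Liu,
\emph{Nonparabolic dissipative systems modeling the flow of liquid crystals},
Comm. Pure Appl. Math. 48 (1995), 501--537.

\bibitem{Lu} A. Lunardi,
\emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems},
Birkh\"auser, 1995.

\bibitem{M} K. Masuda,
\emph{On the analyticity and the unique continuation theorem for solutions of
the Navier--Stokes equation}, Proc. Japan Acad. 43 (1967), 827--832.

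\bibitem{N} L. Nirenberg,
\emph{On elliptic partial differential equations},
Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{P} A. Pazy,
\emph{Semigroups of Linear Operators and Applications to Partial Differential
Equations}, Springer, 1983.

\bibitem{PSW} J. Pr\"uss, G. Simonett, M. Wilke,
\emph{Critical spaces for quasilinear parabolic evolution equations and
applications}, J. Differential Equations 264 (2018), 2028--2074;
arXiv:1708.08550.

\bibitem{S} J. Serrin,
\emph{The initial value problem for the Navier--Stokes equations},
in: Nonlinear Problems, Univ. of Wisconsin Press, 1963, 69--98.

\bibitem{SS} C. G. Simader, H. Sohr,
\emph{A new approach to the Helmholtz decomposition and the Neumann problem in
$L^q$-spaces for bounded and exterior domains}, in: Mathematical Problems
Relating to the Navier--Stokes Equation, World Scientific, 1992, 1--35.

\bibitem{W} F. B. Weissler,
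\emph{The Navier--Stokes initial value problem in $L^p$},
Arch. Rational Mech. Anal. 74 (1980), 219--230.

\end{thebibliography}

\end{document}
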